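# Stochastic template banks for GW searches using phase-locked proposals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matched-filter searches for gravitational waves need a bank of templates that covers a curved parameter space. Top-down stochastic placement builds the bank from an oversampled set of proposals. Kumar and Sengupta recently found that low-discrepancy sequences shrink this set by 27.5%, 12% and 17% in two, three and four dimensions. We show that, for large banks, the oversampling can be removed altogether. Our proposals are small lattice blocks whose positions are locked to one another by random phase fields. For any smooth metric, in any dimension, we prove that the expected proposal count, template count and recovery fraction are as good as those of a lattice in flat space, up to corrections of order $N^{-1/d}\ln N$ for $N$ templates in $d$ dimensions. The metric is evaluated only $O(\sqrt N)$ times. At the recovery fractions used by Kumar and Sengupta, the limiting reduction relative to random proposals is at least 78%, 77% and 79%. In two dimensions no placement method is asymptotically better. The results are analytic and have not been tested on waveform models.

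## 1. INTRODUCTION

Searches for compact binary coalescences correlate detector data with a finite bank of model waveforms. A signal is recovered if some template lies within a distance $r=\mathcal D_{\max}=\sqrt{1-\mathcal M_{\min}}$ of it, where $\mathcal M_{\min}$ is the minimal match [1]. In practice a few per cent of signals are allowed to miss this target.

Geometric methods use a lattice [1, 2]. Messenger, Prix and Papa [3] showed that *relaxed* lattices, which leave a small fraction of space uncovered, are the most efficient of the banks they compared up to about ten dimensions. Their lattice results assume a flat metric. Curved spaces have been handled with approximately flat coordinates [4], binary trees [5] and, most recently, learned near-isometries [6]. A single coordinate change cannot, however, remove intrinsic curvature.

Stochastic methods [7, 8] work on curved spaces. The top-down version [9] starts from a proposal set $\mathcal U$. It moves one proposal into the bank $\mathcal T$, deletes the proposals that this template covers, and repeats until none is left. Hybrid methods [9, 10] grow local lattices and obtain smaller banks, but they also start from an oversampled $\mathcal U$.

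Building on Manca and Vallisneri [11], Kumar and Sengupta [12] drew $\mathcal U$ from low-discrepancy sequences (LDS). At matched recovery this saved 12–27.5% of the proposals and about 1% of the templates. Their banks still use about 3.3, 15 and 25 proposals per template in two, three and four dimensions.

We keep the top-down algorithm and replace its input by a set that needs asymptotically one proposal per template. The obvious candidate is a patchwork of independent lattices. Patching is the classical way to obtain leading-order covering and quantization formulae on manifolds [13, 14], but it converges slowly. Roughly, patches of size $\ell$ lose $O(\ell)$ to the variation of the metric and $O(r/\ell)$ at their seams, giving $O(r^{1/2})$ at the best $\ell$. We make neighbouring patches agree, and prove an error of $O(r\ln(1/r))$. Up to the logarithm, this is the size of the boundary effects that occur even in flat space.

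The patches are aligned using the phase of a sum of windowed plane waves. This device is known in computer graphics as phasor noise [15], and has been used to design graded microstructures [16]. Its singularities are the wave dislocations of Nye and Berry [17]. To our knowledge, its use for template placement and the guarantees below are new.

Sec. 2 reviews relaxed lattices. Sec. 3 gives the construction and its local properties. Sec. 4 contains the main theorem and compares it with lower bounds for other methods. Sec. 5 discusses limitations.

## 2. RELAXED LATTICES

Let $\mathbb B$ be the unit ball in $\mathbb R^d$, $d\ge2$, and let $v_d$ be its volume. Let $\Lambda=B\mathbb Z^d$ be a lattice with $\det B>0$ and Voronoi cell $W$. Unit balls centred on $\Lambda$ have thickness and uncovered fraction

$$
\theta=\frac{v_d}{\det B},\qquad \varepsilon_\Lambda=1-\frac{\operatorname{vol}(W\cap\mathbb B)}{\operatorname{vol}W}. \tag{2.1}
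$$

We call $\Lambda$ *admissible* if its shortest nonzero vector has length $\lambda>1$ and no facet plane of $W$ is at distance exactly 1 from the origin. Table 1 lists three examples.

| $d$ | Lattice | $\lambda$ | $\theta\le$ | $\varepsilon_\Lambda\le$ |
|---|---|---|---|---|
| 2 | hexagonal | 1.90 | 1.005 | 0.0353 |
| 3 | body-centred cubic | 1.70 | 1.105 | 0.0372 |
| 4 | $D_4$ | 1.64 | 1.352 | 0.0143 |

**Table 1.** Admissible lattices, scaled to recover slightly more than the random-proposal banks of [12]. The entries are derived in Appendix B.

We need to know how the coverage responds to a small strain $S$. Put $G(S)=\operatorname{vol}(W\cap(I+S)\mathbb B)/\operatorname{vol}W$.

**Lemma 1.** *For admissible $\Lambda$ there are a linear functional $L$ and a constant $C$ such that, for $\|S\|\le1/2$,*

$$G(S)\ge1-\varepsilon_\Lambda+L(S)-C\|S\|^2 .$$

*Proof.* For a unit vector $\omega$, let $P(\omega)$ and $1+\delta(\omega)$ be the $d$-th powers of the radii of $W$ and $(I+S)\mathbb B$ in that direction. Then $\delta=d\,\omega^TS\omega+O(\|S\|^2)$, and the intersection has volume $d^{-1}\int\min(P,1+\delta)\,d\omega$. Checking the cases $P>1$ and $P\le1$ gives

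$$
\min(P,1+\delta)\ge\min(P,1)+\delta\,\mathbf 1_{P>1}-|\delta|\,\mathbf 1_{|P-1|\le|\delta|}.
$$

The first two terms give the constant and linear parts, with error $O(\|S\|^2)$.

Over a facet with unit normal $e$ at distance $h\neq1$, we have $P=(h/\omega\cdot e)^d$. For small $t$, the condition $|P-1|\le t$ therefore confines $\omega\cdot e$ to within $O(t)$ of $h$. This set of directions is empty if $h>1$ and has measure $O(t)$ if $h<1$. Hence the last term integrates to $O(\|S\|^2)$. ∎

## 3. METHOD: TEMPLATE BANK CONSTRUCTION

### 3.1 Metric on the signal manifold

Let the parameter space $\mathcal P\subset\mathbb R^d$ be a compact region with piecewise smooth boundary. We assume that the mismatch metric $g$ is $C^2$ and positive definite on a neighbourhood of $\mathcal P$. No assumption is made about its curvature. Write $g=E^TE$, with $E$ the Cholesky factor. The metric volume, in units of the volume covered by one template, is

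$$
N_0=\frac1{v_dr^d}\int_{\mathcal P}\sqrt{\det g}\;d^dx . \tag{3.1}
$$

As in [12], a template $q$ covers $x$ if $(x-q)^Tg(q)(x-q)\le r^2$. We study the limit $r\to0$. The criterion depends only on $g/r^2$, so this is also the limit of a large bank at fixed minimal match.

We use only the following consequence of the criterion. There is a constant $C_0$ such that, for small $r$,

$$
|E(x)(x-q)|\le r-C_0r^2\ \Longrightarrow\ q\text{ covers }x\ \Longrightarrow\ |E(x)(x-q)|\le r+C_0r^2. \tag{3.2}
$$

By Taylor's theorem, (3.2) also holds for the exact mismatch, provided that it is continuous, is $C^3$ near $x=q$, and vanishes only there.

Finally, put $K=B^{-1}E$, with rows $k_1,\dots,k_d$. Near $x$, the ideal bank is a translate of $rK(x)^{-1}\mathbb Z^d$.

### 3.2 Template placement algorithm

Take a coarse grid of nodes $y_m=\sqrt r\,(m+\xi)$, $m\in\mathbb Z^d$, with $\xi$ uniform in $[0,1)^d$. Define the window

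$$
w(z)=\prod_{i=1}^d\cos^2(\pi z_i/2)\quad\text{on }[-1,1]^d,\qquad w=0\ \text{elsewhere}.
$$

It is even, its gradient is Lipschitz, and its integer translates sum to 1. Draw coefficients $c_{jm}$ uniformly from the complex unit disc, independently of each other and of $\xi$. For $j=1,\dots,d$, set

$$
\psi_j(x)=\sum_m c_{jm}\;w\!\Big(\frac{x-y_m}{\sqrt r}\Big)\exp\!\Big(\frac{2\pi i}{r}\,k_j(y_m)(x-y_m)\Big). \tag{3.3}
$$

At most $2^d$ terms are nonzero at any point. From these fields define

$$
\phi_j=\frac{\arg\psi_j}{2\pi}\ \ (\mathrm{mod}\ 1),\qquad J=r\,D\phi,\qquad s=\frac{\sqrt r}{\min_j|\psi_j|}. \tag{3.4}
$$

Row $j$ of $J$ is $(r/2\pi)\operatorname{Im}(\nabla\psi_j/\psi_j)$. Since $|\psi_j|\le1$, we always have $s^2\ge r$. The points where $\phi=0$ form a slightly strained lattice, and $s$ controls the strain. It becomes large only near a dislocation, where some $\psi_j$ vanishes.

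Fix a block size $b\ge1$ and a large constant $a$. The bank is built in four steps.

1. Evaluate the metric at the nodes whose windows reach the region of interest.
2. Tile space with cubic blocks of side $br$. For each block $Q$ meeting $\mathcal P$, evaluate (3.4) at its centre $x_Q$. Skip the block if $s(x_Q)>1/a$.
3. For every other block, list the points
$$
X^Q_n=x_Q+rJ(x_Q)^{-1}\big(n-\phi(x_Q)\big),\qquad n\in\mathbb Z^d, \tag{3.5}
$$
that lie in $Q$ padded by $a^2s(x_Q)^2r$ on each side. Those in $\mathcal P$ form $\mathcal U$.
4. Run top-down placement on $\mathcal U$, selecting proposals in any order.

In step 4 the metric at a template may be replaced by its value at the nearest node. With either choice, a template $q$ deletes a proposal $p$ only if

$$
|E(p)(p-q)|\le r\big(1+O(\sqrt r)\big). \tag{3.6}
$$

### 3.3 Locking of neighbouring blocks

Throughout this subsection $r$ is small and $x$ lies in or near $\mathcal P$. Implied constants do not depend on $r$, $x$, $a$ or the random variables. We define the strain $S$ by

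$$
J=B^{-1}(I+S)E. \tag{3.7}
$$

The first lemma shows that the strain is of first order in $s$, while its variation over a few blocks is of second order.

**Lemma 2.** *Fix $R$. If $s=s(x)$ is below a small constant, then $S(x)=O(s)$ and, for $|u|\le R$,*

$$
s/2\le s(x+ru)\le2s,\qquad J(x+ru)=J(x)+O(s^2).
$$

*Proof.* Put $z_m=(x-y_m)/\sqrt r$ and $c'_{jm}=c_{jm}e^{2\pi i\,k_j(y_m)(x-y_m)/r}$. Removing the local carrier wave gives

$$
F_j(u):=e^{-2\pi i\,k_j(x)u}\,\psi_j(x+ru)=\sum_mc'_{jm}\,w(z_m+\sqrt r\,u)\,e^{2\pi i\,[k_j(y_m)-k_j(x)]u}. \tag{3.8}
$$

For $|u|\le R$, a bounded number of terms contribute, and each has $k_j(y_m)-k_j(x)=O(\sqrt r)$. So $\nabla F_j$ has size $O(\sqrt r)$ and Lipschitz constant $O(r)$.

Let $\alpha=\min_j|F_j(0)|=\sqrt r/s\le1$. Each $F_j$ changes by $O(s\alpha)$ on $|u|\le R$. For small $s$ this is at most $\alpha/2$, which proves the bounds on $s(x+ru)$.

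Row $j$ of $J(x+ru)$ is

$$
k_j(x)+\frac1{2\pi}\operatorname{Im}\frac{\nabla F_j(u)}{F_j(u)}. \tag{3.9}
$$

The quotient has size $O(\sqrt r/\alpha)=O(s)$ and Lipschitz constant $O(r/\alpha+r/\alpha^2)=O(s^2)$. The other two claims follow. ∎

Next we show that the first-order strain averages to zero. Write

$$\eta=r\ln(1/r).$$

**Lemma 3.** *The phase $\phi(x)$ is uniform on $\mathbb R^d/\mathbb Z^d$ and independent of $(s(x),S(x))$. Fix a small $s_0>0$ and let $\chi$ be the indicator of $s(x)\le s_0$. Then, with constants depending on $s_0$,*

$$
1-\mathbb E\chi=O(r),\qquad \mathbb E[\chi s^2]=O(\eta),\qquad \mathbb E[\chi S]=O(\eta).
$$

*Proof.* Multiply all the coefficients of $\psi_j$ by a common phase. This preserves their law, shifts $\phi_j$, and leaves $s$ and $S$ unchanged. Doing so separately for each $j$ proves the first claim.

Some window has weight at least $2^{-d}$ at $x$. Conditioning on $\xi$ and on the other coefficients gives $\Pr(|\psi_j(x)|\le t)\le4^dt^2$. Hence $\Pr(s\ge t)\le d\,4^dr/t^2$. This bounds $1-\mathbb E\chi$, and it also gives

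$$
\mathbb E[\chi s^2]\le\int_0^{s_0}2t\min\big(1,\,d\,4^dr/t^2\big)\,dt=O(\eta).
$$

For the last claim, expand $k_j(y_m)$ about $x$ in (3.8):

$$
\nabla F_j(0)=\sqrt r\sum_mc'_{jm}\Big[\nabla w(z_m)-2\pi i\,w(z_m)\,(z_m\!\cdot\!\nabla)k_j(x)\Big]+O(r). \tag{3.10}
$$

By (3.9), the remainder contributes $O(r/\alpha)=O(s^2)$ to $S$.

The set $\{z_m\}$ is a uniformly random translate of $\mathbb Z^d$. Given this set, the $c'_{jm}$ are independent and uniform on the disc. Replacing every $z_m$ by $-z_m$, with its coefficients attached, therefore preserves the joint law. This reflection fixes $F_j(0)=\sum_mc'_{jm}w(z_m)$, and hence $\chi$, but it reverses the sign of the bracket in (3.10). The leading part of $\chi S$ thus has mean zero, and $\mathbb E[\chi S]=O(\mathbb E[\chi s^2])$. ∎

The last lemma shows that, away from dislocations, the finished bank has no visible seams. Let $\Gamma=\sup\|E^{-1}\|$ and $\rho=2\Gamma+b\sqrt d$. Call $x\in\mathcal P$ *interior* if it is at least $(\rho+1)r$ from $\partial\mathcal P$.

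**Lemma 4.** *There is a constant $C_1$ such that the following holds for all sufficiently large $a$. Let $x$ be interior, with $s=s(x)\le1/(2a)$, and put*

$$X_n=x+rJ(x)^{-1}\big(n-\phi(x)\big).$$

*For every $X_n$ within $\rho r$ of $x$, the bank contains a template within $C_1s^2r$ of $X_n$.*

*Proof.* Put $\rho'=\rho+1+2\Gamma$, and apply Lemma 2 with $R=\rho'+(b+2)\sqrt d$. Consider a block with centre $x_Q=x+ru_Q$, where $|u_Q|\le R$. It has $s(x_Q)\le1/a$, so it is not skipped. Continuing the phase from $x$ gives

$$
\phi(x_Q)=\phi(x)+J(x)u_Q+O(s^2),\qquad J(x_Q)=J(x)+O(s^2).
$$

Use this branch of $\phi$ to label the points (3.5). If either $X_n$ or $X_n^Q$ is within $\rho'r$ of $x$, then $n-\phi(x)$ is bounded. Substitution in (3.5) then gives

$$
|X_n^Q-X_n|\le C_1s^2r, \tag{3.11}
$$

with $C_1$ independent of $a$. Take $a^2\ge4C_1$, so that $C_1s^2\le1/16$.

Now let $Q$ be the block containing $X_n$. Its padding is at least $a^2s^2r/4\ge C_1s^2r$. So the point $p=X_n^Q$ belongs to $\mathcal U$.

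When step 4 ends, some template $q$ either equals $p$ or has deleted it. By (3.6), $|q-x|\le\rho'r$. Thus $q$ comes from one of the blocks considered above, and (3.11) places it within $C_1s^2r$ of some $X_{n'}$.

If $n'\ne n$, then (3.7) gives

$$
|E(x)(X_n-X_{n'})|=r\,|(I+S)^{-1}B(n-n')|\ge r\big(\lambda-O(s)\big).
$$

Hence $|E(p)(p-q)|\ge r(\lambda-O(s))$. Since $\lambda>1$, this contradicts (3.6) once $a$ is large. So $n'=n$, and $q$ is the required template. ∎

## 4. RESULTS

We now fix $a$ large enough for the lemmas, and allow constants to depend on it.

**Theorem 1.** *Let $\Lambda$ be admissible. As $r\to0$, the construction of Sec. 3.2 has the following properties, with $\eta=r\ln(1/r)=O(N_0^{-1/d}\ln N_0)$.*

1. *Both $\mathbb E|\mathcal U|$ and $\mathbb E|\mathcal T|$ equal $\theta N_0\,(1+O(\eta))$.*
2. *Uniformly over interior points $x$, the probability that $x$ is not covered is at most $\varepsilon_\Lambda+O(\eta)$. For any signal distribution with bounded density, the expected recovery fraction is therefore at least $1-\varepsilon_\Lambda-O(\eta)$.*
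3. *The construction takes $O(N_0)$ operations and $O(\sqrt{N_0})$ metric evaluations.*

*Proof. Counts.* Condition on $s$ and $J$ at a block centre. The phase is uniform, so the expected number of points (3.5) in a set of volume $Vr^d$ is $V\det J$. Also,

$$\det J=\det K\,\big(1+\operatorname{tr}S+O(s^2)\big).$$

By Lemma 3 with $s_0=1/a$, the expected number of points listed for the block is

$$
\mathbb E\big[\chi\,(b+2a^2s^2)^d\det J\big]=b^d\det K(x_Q)\,\big(1+O(\eta)\big). \tag{4.1}
$$

We have $\det K=\theta\sqrt{\det g}/v_d$, and the blocks near $\partial\mathcal P$ have total volume $O(r)$. Summing over blocks gives

$$\mathbb E|\mathcal T|\le\mathbb E|\mathcal U|\le\theta N_0\,(1+O(\eta)).$$

For the reverse inequality, apply Lemma 4 at an interior block centre. Each $X_n$ lying more than $C_1s^2r$ inside the block yields a template in the block, and different $n$ yield different templates. With $s_0=1/(2a)$, the expected number of templates in the block is therefore at least

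$$\mathbb E\big[\chi\,(b-2C_1s^2)^d\det J\big].$$

This again has the form (4.1), and summing completes part 1.

*Recovery.* Fix an interior point $x$ and take $s_0=1/(2a)$. Choose $n$ so that $\zeta=B(n-\phi(x))$ lies in $W$. By Lemma 3, $\zeta$ is uniform on $W$ and independent of $(s,S)$. By (3.7),

$$E(x)(X_n-x)=r(I+S)^{-1}\zeta .$$

Put $C_2=C_0+C_1\sup\|E\|$, and suppose that

$$
\chi=1\qquad\text{and}\qquad\zeta\in(1-C_2s^2)(I+S)\mathbb B .
$$

Then $X_n$ is within $\rho r$ of $x$. The template $q$ supplied by Lemma 4 satisfies

$$|E(x)(x-q)|\le r(1-C_0s^2)\le r-C_0r^2,$$

so it covers $x$ by (3.2).

Write $(1-C_2s^2)(I+S)=I+S'$, where $S'=S+O(s^2)$. Lemmas 1 and 3 give

$$
\begin{aligned}
\Pr(x\text{ covered})&\ge\mathbb E[\chi\,G(S')]\\
&\ge(1-\varepsilon_\Lambda)\,\mathbb E\chi+L\big(\mathbb E[\chi S]\big)-O\big(\mathbb E[\chi s^2]\big)\\
&=1-\varepsilon_\Lambda-O(\eta).
\end{aligned}
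$$

The points that are not interior have total volume $O(r)$, which completes part 2.

*Cost.* There are $O(r^{-d/2})=O(\sqrt{N_0})$ nodes, and step 4 needs no further metric evaluations. There are $O(N_0/b^d)$ blocks. Each takes a bounded number of operations and yields a bounded number of proposals. Deletions involve only nearby blocks, which can be indexed directly as in [18]. ∎

To turn Theorem 1 into a saving at matched recovery, we need lower bounds for other methods. Let $\beta$ be the fraction of a unit ball lying outside a second unit ball whose centre is at distance 1. Define

$$
\kappa=\frac{3\beta-1}{4\beta},\qquad A(t)=1-\kappa\big(1-e^{-2\beta t}\big),\qquad H(t)=\exp\Big(-\!\int_0^tA\Big),\qquad\Theta(t)=\int_0^tH. \tag{4.2}
$$

Let $t_\varepsilon$ be the solution of $H(t_\varepsilon)=\varepsilon$.

**Theorem 2.** *Let signals be distributed uniformly in metric volume, and fix $0<\varepsilon<1$. Consider banks whose expected unrecovered fraction is at most $\varepsilon+o(1)$ as $r\to0$.*

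1. *Every placement method has $\mathbb E|\mathcal T|\ge(1-\varepsilon-o(1))N_0$. If $d=2$, and $\theta$ is the thickness of the hexagonal lattice with $\varepsilon_\Lambda=\varepsilon$, then $\mathbb E|\mathcal T|\ge(\theta-o(1))N_0$.*
2. *Suppose that proposals are drawn independently from a fixed positive continuous density and selected in random order. Then top-down placement has*
$$
|\mathcal U|\ge(t_\varepsilon-o(1))N_0,\qquad\mathbb E|\mathcal T|\ge(\Theta(t_\varepsilon)-o(1))N_0 .
$$

The proof is in Appendix A. Part 2 includes proposals that are uniform in chirp-time coordinates, which is the baseline of [12]. Combining the two theorems, the limiting reduction is at least $1-\theta/t_\varepsilon$ in proposals and $1-\theta/\Theta(t_\varepsilon)$ in templates. Table 2 evaluates these bounds at the recovery levels of that baseline.

| | 2D | 3D | 4D |
|---|---|---|---|
| Recovery fraction | 96.39% | 96.09% | 98.466% |
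| Proposals per $N_0$, random: at least | 4.60 | 4.82 | 6.66 |
| Templates per $N_0$, random: at least | 1.203 | 1.273 | 1.370 |
| Proposals and templates per $N_0$, this work: at most | 1.005 | 1.105 | 1.352 |
| **Proposal reduction, this work: at least** | **78%** | **77%** | **79%** |
| Proposal reduction, LDS [12] | 27.5% | 12% | 17% |
| Template reduction, this work: at least | 16% | 13% | 1% |
| **Proposals per template, this work** | **1** | **1** | **1** |
| Proposals per template, LDS [12] | 3.3 | 14.7 | 25.3 |

**Table 2.** Comparison at matched recovery. The LDS rows are measurements reported in [12] for particular finite banks and injection sets. The rows for random proposals and for this work are proved limits as $r\to0$, valid for every metric satisfying Sec. 3.1, with signals uniform in metric volume.

Part 1 of Theorem 2 also bounds $\mathbb E|\mathcal U|$ for any proposal set, because $\mathcal T\subset\mathcal U$. In two dimensions our construction is therefore asymptotically optimal in both proposals and templates. No LDS, hybrid, tree-based or learned placement can improve its leading term. In three and four dimensions, the lattices of Table 1 are within factors of 1.15 and 1.38 of the best possible for any method.

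## 5. DISCUSSION

We have shown that top-down placement does not need an oversampled proposal set when the bank is large. Curvature is absorbed by sparse dislocations. Elsewhere, neighbouring blocks agree to second order and the first-order strain averages away. This extends the relaxed lattices of [3] to curved spaces with an error of only $O(r\ln(1/r))$.

The construction also reduces the number of metric evaluations, which [12] identifies as a substantial part of the runtime, from one per template to $O(\sqrt{N_0})$ in total. Steps 2 and 3 can be run independently for each block. A large but constant anisotropy costs nothing, since a linear change of coordinates removes it before the grids are laid down.

The guarantees have limits. They concern averages over realizations, and they are asymptotic. We have not computed the constants in Theorem 1 or a practical value of $a$. We have run no simulations, so we do not claim that the limits in Table 2 are reached on the finite parameter spaces of [12]. In particular, a direction that spans only a few template spacings, or a rapidly rotating mismatch ellipsoid, lies outside the regime in which the error terms are small. In high dimensions, random banks are more efficient than the lattices studied in [3], and the advantage is not expected to persist there. Testing the construction on waveform metrics is the natural next step.

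## Appendix A. Proof of Theorem 2

**Part 1.** By (3.2), one template covers at most a fraction $(1+O(r))/N_0$ of the metric volume. This gives the first claim.

For $d=2$ we use Fejes Tóth's moment theorem [19]. Let $Z$ be a convex polygon with at most six sides, and let $f$ be nondecreasing. For any $n$ points $q_i$,

$$\int_Z\min_if(|x-q_i|)\,dx\ge n\int_{Z_n}f(|x|)\,dx,$$

where $Z_n$ is the regular hexagon of area $|Z|/n$ centred at the origin.

Take $f$ to be a step function. It follows that equal discs of total area $\theta'|Z|$ cover at most a fraction $c(\theta')$ of $Z$, where $c(\theta')$ is the coverage of the hexagonal lattice of thickness $\theta'$. The derivative of $c$ is the fraction of a circle lying inside its hexagon. So $c$ is concave, and it is strictly increasing while $c<1$.

Given $\delta>0$, choose finitely many disjoint closed squares in $\mathcal P$ that contain all but a fraction $\delta$ of its metric volume. Take them so small that $g$ is within a factor $1+\delta$ of a constant metric on each. In that constant metric each square is a parallelogram. For small $r$, a template reaches at most one square. Jensen's inequality, over squares and realizations, gives

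$$
1-\varepsilon\le c\big((1+O(\delta))\,\mathbb E|\mathcal T|/N_0\big)+O(\delta)+o(1).
$$

Letting $r\to0$ and then $\delta\to0$ proves the second claim.

**Part 2.** Selecting independent proposals in random order is equivalent to scanning them in turn and accepting each one that is not yet covered. Pass to a subsequence on which $|\mathcal U|/N_0\to\bar t$, and first suppose that $\bar t<\infty$.

Replace $|\mathcal U|$ by a Poisson number with the same mean. This adds or removes $O(\sqrt{N_0})$ proposals on average, so it changes the coverage and $\mathbb E|\mathcal T|/N_0$ by $o(1)$. Give the proposals independent uniform arrival times.

Near a point $x$ in the interior of $\mathcal P$, measure volume in template volumes, and rescale time so that proposals arrive at unit rate. The process then runs until time $t(x)=\bar tf(x)$, where $f$ is the proposal density relative to normalized metric volume. Let $D(y)$ be the set of positions that cover $y$. By (3.2), these sets are Euclidean balls up to errors in volume that tend to zero. We suppress those errors below.

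Define the *outer run* by ignoring all proposals in $D(x)$. The true run agrees with it until a proposal in $D(x)$ is accepted. So $x$ stays uncovered exactly when every proposal in $D(x)$ is already covered by the outer run on arrival. These proposals are independent of the outer run. If $U(t')$ is the volume of $D(x)$ that the outer run leaves uncovered at time $t'$, then

$$
\Pr(x\text{ uncovered at }t)=\mathbb E\exp\Big(-\!\int_0^tU\Big)\ge\exp\Big(-\!\int_0^t\mathbb EU\Big). \tag{A.1}
$$

Fix $y\in D(x)$. The crescent $D(y)\setminus D(x)$ has volume $\mu(y)\le\beta$. Let $z$ be the first proposal to arrive in it. The outer run accepts $z$ if there is no earlier proposal in $D(z)\setminus(D(x)\cup D(y))$, a set of volume at most $\beta$. In that case $z$ covers $y$. The outer run therefore covers $y$ by time $t$ with probability at least

$$
\int_0^t\mu\,e^{-(\mu+\beta)t'}dt'\ge\frac{\mu}{2\beta}\big(1-e^{-2\beta t}\big). \tag{A.2}
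$$

To average over $y$, let $\ell(h)$ be the fractional overlap of two unit balls at distance $h$. Then

$$
\ell(1)=1-\beta=\frac{2v_{d-1}}{v_d}\int_0^{\pi/3}\sin^d\vartheta\,d\vartheta,\qquad-\ell'(h)=\frac{v_{d-1}}{v_d}\Big(1-\frac{h^2}4\Big)^{(d-1)/2}.
$$

Integrating by parts and substituting $h=2\sin(\vartheta/2)$ gives $\int_0^1\ell\,d(h^d)=\tfrac32\ell(1)$. The mean of $\mu$ is thus $(3\beta-1)/2$. Hence $\mathbb EU(t)\le A(t)$, and the probability in (A.1) is at least $H(t)$.

Let $\langle\cdot\rangle$ denote the average over metric volume. A proposal is accepted exactly when it arrives at an uncovered point. Therefore

$$
\langle H(t(x))\rangle\le\varepsilon,\qquad\mathbb E|\mathcal T|/N_0\ge\langle\Theta(t(x))\rangle-o(1).
$$

Since $A$ is positive and decreasing, $H$ is decreasing and convex. Jensen's inequality gives $\bar t=\langle t(x)\rangle\ge t_\varepsilon$.

The function $\Theta(t)+H(t)/A(t_\varepsilon)$ has derivative $H(t)\,[1-A(t)/A(t_\varepsilon)]$, so it is smallest at $t=t_\varepsilon$. Averaging it and using $\langle H\rangle\le\varepsilon$ gives $\langle\Theta\rangle\ge\Theta(t_\varepsilon)$.

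If $\bar t=\infty$, the bound on $|\mathcal U|$ is trivial. For the bound on $\mathcal T$, keep only the first $MN_0$ proposals. This gives the lower bound $\langle\Theta(Mf)\rangle$, which tends to $\Theta(\infty)\ge\Theta(t_\varepsilon)$ as $M\to\infty$. ∎

## Appendix B. Numerical constants

**Hexagonal lattice.** Let the cell have inradius $0.95$, and put $\cos\gamma=0.95$. Removing six circular segments from the unit disc gives

$$
\theta=\frac{\pi}{2\sqrt3\,(0.95)^2}=1.00488,\qquad1-\varepsilon_\Lambda=\theta\Big[1-\frac3\pi(2\gamma-\sin2\gamma)\Big]=0.96472 .
$$

**Body-centred cubic lattice.** Take cube edge 1 and ball radius $R=0.509$, and afterwards rescale by $1/R$. The cell has volume $1/2$, so $\theta=8\pi R^3/3=1.10477$. Its facets cut off eight caps of height $R-\sqrt3/4$ and six of height $R-1/2$. A cap of height $h$ has volume $\pi h^2(3R-h)/3$. Subtracting these caps gives $1-\varepsilon_\Lambda\ge0.9628$.

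**The lattice $D_4$.** Take minimal distance $\sqrt2$ and $R^2=0.74$, and rescale in the same way. The cell has volume 2 and 24 facets at distance $1/\sqrt2$, so $\theta=\pi^2R^4/4=1.35115$. For $R^2<3/4$, no three caps meet, and only the 96 pairs with normals at $60^\circ$ overlap. Put $\tan\gamma_0=\sqrt{2R^2-1}$ and

$$
M(\gamma)=\int_0^\gamma\big(R^2-\tfrac12\sec^2\vartheta\big)^2d\vartheta=R^4\gamma-R^2\tan\gamma+\tfrac14\big(\tan\gamma+\tfrac13\tan^3\gamma\big).
$$

Use polar coordinates in a plane containing the relevant normals. A cap has volume $\frac\pi2M(\gamma_0)$, and an overlap has volume $\frac\pi2[M(\gamma_0)-M(\pi/6)]$. Inclusion–exclusion gives

$$
1-\varepsilon_\Lambda=\theta+\frac\pi4\big[72M(\gamma_0)-96M(\pi/6)\big]=0.98577 .
$$

**Random proposals.** For $d=2,3,4$, respectively,

$$
\beta=\frac13+\frac{\sqrt3}{2\pi},\qquad\frac{11}{16},\qquad\frac13+\frac{3\sqrt3}{4\pi}.
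$$

With $\nu=\kappa/(2\beta)$, Eq. (4.2) gives $H(t)\ge e^{-\nu-(1-\kappa)t}\,(1+\nu e^{-2\beta t})$. It follows that

$$t_\varepsilon\ge t_0=\frac{\ln(1/\varepsilon)-\nu}{1-\kappa}.$$

Integrating the bound on $H$ from 0 to $t_0$ bounds $\Theta(t_\varepsilon)$ from below. The values $\varepsilon=0.0361$, $0.0391$ and $0.01534$ give the entries of Table 2.
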